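\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Sp}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wk}[1]{\|#1\|_{1,\infty}}
\newcommand{\As}{[W]_{A_1^*}}
\newcommand{\ch}[1]{[#1]_{\mathrm{ch}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title{A characterization of weak endpoint bounds for matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the matrix weights $W$ for which the Christ--Goldberg maximal operator is of weak type $(1,1)$. We also characterize those for which $WTW^{-1}$ is of weak type $(1,1)$ whenever $T$ and its grand maximal truncation are. For scalar weights we obtain an explicit necessary and sufficient condition for the endpoint inequality of Muckenhoupt and Wheeden to hold for all Calder\'on--Zygmund operators. We prove quantitative bounds that contain the known $A_1$--$A_\infty$ estimates and allow weights that are not locally integrable, and we show that the matrix problem does not reduce to the scalar one.
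\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which matrix weights admit weak-type endpoint estimates. We start with the history of the scalar problem. If $T$ is the Hardy--Littlewood maximal operator $M$ or a Calder\'on--Zygmund operator (CZO), and $w\in A_1$, then
\begin{equation}\label{eq:MW}
|\{x:w(x)|T(w^{-1}f)(x)|>\lambda\}|\le \frac C\lambda\int_{\R^d}|f|\,dx .
\end{equation}
This is due to Muckenhoupt and Wheeden \cite{MW} for $M$ and the Hilbert transform on the line, and to Cruz-Uribe, Martell and P\'erez \cite{CMP} in general. It was already seen in \cite{MW} that $w(x)=|x|^{-1}$ also satisfies \eqref{eq:MW}, which raised the problem of describing all weights that do. Sweeting \cite{Sw} solved the analogous problem for $M$ when $p>1$. The case $p=1$ is left open there; see also \cite[Section 4.6]{WZ}.

We turn to matrix weights. Here a matrix weight is any measurable function $W$ on $\R^d$ whose values are positive definite $n\times n$ matrices. \emph{We do not assume local integrability.} For $f:\R^d\to\Cn$ and a linear operator $T$, put
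\[
T_Wf=W\,T(W^{-1}f),\qquad M_Wf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W(x)W^{-1}(y)f(y)|\,dy .
\]
We write $\|T_W\|$ and $\|M_W\|$ for the norms from $L^1$ to $L^{1,\infty}$, computed on those $f\in L^1$ for which $W^{-1}f$ is bounded and compactly supported. With $\wk u=\sup_{t>0}t|\{|u|>t\}|$, let
\[
k(x,y)=|W(x)W^{-1}(y)|_{\rm op},\qquad \omega_y(A)=\wk{k(\cdot,y)\chi_A}.
\]
The matrix $A_1$ constant of Frazier and Roudenko \cite{FR} and its weak version are
\[
[W]_{A_1}=\esssup_y\,\sup_{Q\ni y}\frac1{|Q|}\int_Qk(x,y)\,dx,\qquad
\As=\sup_Q\,\esssup_{y\in Q}\frac{\omega_y(Q)}{|Q|}.
\]
Both are at least $1$. For $n=1$, the class $A_1^*$ is the necessary condition for $M$ found in \cite{MW}.

Cruz-Uribe, Isralowitz, Moen, Pott and Rivera-R\'ios \cite{CIMPR} proved that for $W\in A_1$ and every CZO $T$,
\begin{equation}\label{eq:old}
\|M_W\|+\|T_W\|\le C_{n,d,T}\,[W]_{A_1}[W]_{A_\infty^{\rm sc}} .
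\end{equation}
Here $[W]_{A_\infty^{\rm sc}}$ is the supremum of the Fujii--Wilson constants of the scalar weights $|We|$, $e\ne0$. Lerner, Li, Ombrosi and Rivera-R\'ios \cite{LLOR1} showed that the resulting bound $[W]_{A_1}^2$ is sharp. The sharp exponents for $p>1$ are now known as well \cite{CS,LLOR2,BYY,CL}. All of these results assume a Muckenhoupt condition. We replace the hypothesis $W\in A_1$ by conditions that are necessary and sufficient.

If $\F$ is a finite subset of a dyadic grid and $Q\in\F$, let $Q^\circ$ be the part of $Q$ that is not covered by smaller cubes of $\F$.

\begin{theorem}\label{thm:max}
The operator $M_W$ is of weak type $(1,1)$ if and only if $W\in A_1^*$ and there is a constant $K$ such that
\begin{equation}\label{eq:M}
\sum_{Q\in\F}\frac1{|Q|}\int_{E\cap Q}\omega_y(E\cap Q^\circ)\,dy\le K|E|
\end{equation}
for every such $\F$ and every measurable set $E$. If $K$ is the least constant, then
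\[
\As+K/\As\lesssim\|M_W\|\lesssim \As K .
\]
\end{theorem}

The proof of \eqref{eq:old} uses only that $T$ is linear and that
\[
c_T=\|T\|_{L^1\to L^{1,\infty}}+\|M_T\|_{L^1\to L^{1,\infty}}<\infty,\qquad
M_Tf(x)=\sup_{Q\ni x}\|T(f\chi_{\R^d\setminus3Q})\|_{L^\infty(Q)} .
\]
Let $\LL$ be the class of these operators. It contains every CZO with a Dini continuous kernel \cite{Le}. Call a set $G$ \emph{$K$-admissible} if the $A_1$ inequality holds when we integrate over $G$ only:
\[
\frac1{|Q|}\int_{G\cap Q}k(x,y)\,dx\le K\qquad\text{for every cube $Q$ and a.e. }y\in Q .
\]

\begin{theorem}\label{thm:sing}
The operator $T_W$ is of weak type $(1,1)$ for every $T\in\LL$ if and only if $W\in A_1^*$ and there are constants $K_1,K_2$ with the following properties.
\begin{itemize}
\item[(a)] Every set of finite measure has a $K_1$-admissible subset of at least half its measure.
\item[(b)] If $G$ is $K_1$-admissible and $E\supset G$, then
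\[
\int_{\R^d}\,\sup_{Q\ni z}\bigg(\frac1{|Q|^2}\int_{E\cap Q}\int_{G\cap Q}k(x,y)\,dx\,dy\bigg)\,dz\le K_2|E| .
\]
\end{itemize}
In this case $\|T_W\|\lesssim c_T\As K_2$.
\end{theorem}

For scalar weights the admissible sets can be eliminated, and CZOs suffice for the necessity. What remains is a condition of Fujii--Wilson type.

\begin{theorem}\label{thm:scalar}
A scalar weight $w$ satisfies \eqref{eq:MW} for every CZO if and only if $w\in A_1^*$ and there is a constant $K$ such that, for every measurable set $E$,
\begin{equation}\label{eq:FW}
\int_{\R^d}\,\sup_{Q\ni z}\frac{\wk{w\chi_{E\cap Q}}\,\|w^{-1}\chi_{E\cap Q}\|_1}{|Q|^2}\,dz\le K|E| .
\end{equation}
In this case $\|T_w\|\lesssim c_T[w]_{A_1^*}K$ for all $T\in\LL$.
\end{theorem}

We next give pointwise sufficient conditions, with linear bounds. A \emph{chain at $y$} is a sequence of cubes $Q_j\ni y$ and Borel sets $E_j\subset Q_j$, $j\ge0$, such that
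\[
\ell(Q_{j+1})\ge2\ell(Q_j),\qquad |E_j|\le2^{-j}|Q_j| .
\]
Let $\ch W$ be the least $K$ such that $\sum_j\omega_y(E_j)/|Q_j|\le K$ for a.e.\ $y$ and every chain at $y$. Clearly $\As\le\ch W$.

\begin{theorem}\label{thm:chain}
\emph{(1)} We have $\|M_W\|\lesssim\ch W$. If $n=1$, then also $\|T_w\|\lesssim c_T\ch w$ for all $T\in\LL$.

\emph{(2)} Let $\mu$ be a Borel measure and $V$ a matrix function such that the measures $d\nu_e=|Ve|\,d\mu$, $e\in\Cn$, are locally finite. Suppose that for a.e.\ $y$, every $e$ and every chain at $y$,
\[
|W(y)e|\le M\nu_e(y),\qquad \sum_j\frac{\nu_e(E_j)}{|Q_j|}\le K|W(y)e| .
\]
Then $\|M_W\|\lesssim K$ and $\|T_W\|\lesssim c_TK$ for all $T\in\LL$.
\end{theorem}

This theorem contains \eqref{eq:old}. Indeed, let $W\in A_1$ and $d\nu_e=|We|\,dx$. The sharp reverse H\"older inequality \cite{HPR} gives $\nu_e(E)\le2(|E|/|Q|)^{\delta}\nu_e(Q)$ for $E\subset Q$, with $\delta=c_d/[W]_{A_\infty^{\rm sc}}$. Hence $K$ and $\ch W$ are both $\lesssim[W]_{A_1}[W]_{A_\infty^{\rm sc}}$.

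\begin{remark}
The gain over \eqref{eq:old} can be arbitrarily large. For $w=|x|^{\varepsilon-d}$ with $0<\varepsilon\le d/2$, the right side of \eqref{eq:old} is of order $\varepsilon^{-2}$. However, $\omega_y(E_j)/|Q_j|\lesssim2^{-j}$ if $\ell(Q_j)\le c_d|y|$, and otherwise it is $\lesssim(|y|/\ell(Q_j))^{d-\varepsilon}$. So $\ch w\lesssim1$.

Part (2) applies, after multiplying $\mu$ by a constant, whenever
\[
\int|z-y|^{-d}\,d\nu_e(z)\le C|W(y)e|\le C'M\nu_e(y).
\]
Taking $\mu$ atomic, this covers $W=(\sum_{i=1}^l|x-a_i|^{-2d}B_i^*B_i)^{1/2}$ for matrices $B_i$ with no common kernel. Taking Hausdorff measure, it covers $\operatorname{dist}(x,F)^{s-d}$ for unbounded Ahlfors regular sets $F$ of dimension $s<d$. These weights are not locally integrable.
\end{remark}

Membership of $W$ in $A_1$ can be tested on the scalar weights $|We|$. Our last result shows that the endpoint inequality cannot.

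\begin{theorem}\label{thm:ex}
There are a $2\times2$ matrix weight $W$ on $\R$ with $\ch W<\infty$ and a CZO $T$ such that $T_W$ is not of weak type $(1,1)$. Condition \emph{(a)} fails for this weight.
\end{theorem}

By Theorem~\ref{thm:chain}, for this weight $M_W$ is of weak type $(1,1)$, and the weights $|We|$ satisfy \eqref{eq:MW} for every CZO, uniformly in $e$. In particular, the restriction $n=1$ in Theorem~\ref{thm:chain}(1) is needed.

\begin{remark}
We note three limitations. The first three theorems involve arbitrary sets $E$, and they determine the norms only up to powers of $\As$. They do not characterize the weights for one fixed singular integral. Finally, when $n\ge2$ the necessity in Theorem~\ref{thm:sing} uses operators in $\LL$ whose kernels are not smooth.
\end{remark}

The paper is arranged as follows. Section~\ref{sec:prelim} collects the tools common to all the proofs. Theorem~\ref{thm:max} is proved in Section~\ref{sec:max}, by means of a linearization of $M_W$ with bounded overlap. Section~\ref{sec:sing} contains the proofs of Theorems~\ref{thm:sing} and~\ref{thm:scalar}. Sections~\ref{sec:chain} and~\ref{sec:ex} contain those of Theorems~\ref{thm:chain} and~\ref{thm:ex}.

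Cubes are half-open, with sides parallel to the axes, and $\av g_Q$ is the average of $g$ over $Q$. The constants implicit in $\lesssim$ and $\approx$ depend only on $n$ and $d$.

\section{Preliminaries}\label{sec:prelim}

There are $3^d$ dyadic grids such that each cube $Q$ lies in a cube of one of them with side length at most $6\ell(Q)$; see \cite{LN}. A subset $\Sp$ of a grid $\D$ is $\eta$-sparse if its cubes $Q$ contain pairwise disjoint sets of measure at least $\eta|Q|$. Below, $\eta$ depends only on $d$. We use freely that $A\mapsto\wk{u\chi_A}$ is countably subadditive, and that
\begin{equation}\label{eq:tri}
\Big\|\sum_{j\ge1}u_j\Big\|_{1,\infty}\le\sum_{j\ge1}2^j\wk{u_j}.
\end{equation}

Given $f$, we write $\phi=W^{-1}f$. For a cube $Q$ and a scalar function $g\ge0$ let
\[
F_Q(x)=\chi_Q(x)\av{|W(x)\phi|}_Q,\qquad \A_Qg(x)=\chi_Q(x)\av{k(x,\cdot)g}_Q .
\]
Then $F_Q\le\A_Q|f|$. The following is a consequence of the convex body domination of Nazarov, Petermichl, Treil and Volberg \cite{NPTV}, in the form stated in \cite[Section 2]{CIMPR}. It requires no hypothesis on $W$.

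\begin{theorem}\label{thm:cb}
If $T\in\LL$ and $\phi$ is bounded with compact support, then there are $3^d$ sparse families $\Sp_\alpha$ such that $|T_Wf|\lesssim c_T\sum_\alpha\sum_{Q\in\Sp_\alpha}F_Q$ a.e.
\end{theorem}

In place of reducing matrices we use Auerbach bases.

\begin{lemma}\label{lem:auer}
Let $\rho:\Cn\to[0,\infty)$ be absolutely homogeneous, with $\rho(e)\ge c|e|$ for some $c>0$. There is a basis $b_1,\dots,b_n$ with $\rho(b_i)=1$ in which the coordinates of each $e$ have modulus at most $2\rho(e)$.
\end{lemma}

\begin{proof}
Choose vectors with $\rho(b_i)=1$ for which $|\det(b_1,\dots,b_n)|$ is at least half its supremum, and apply Cramer's rule.
\end{proof}

\begin{lemma}\label{lem:mink}
If $W\in A_1^*$ and $A\subset Q$, then
\[
\wk{F_Q\chi_A}\lesssim\frac1{|Q|}\int_Q\omega_y(A)|f(y)|\,dy .
\]
\end{lemma}

\begin{proof}
We may assume $|A|>0$. Apply Lemma~\ref{lem:auer} to $\rho(e)=\wk{|We|\chi_A}$. Since $\rho(\phi(y))\le\omega_y(A)|f(y)|$, we get
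\[
|W(x)\phi(y)|\le2\omega_y(A)|f(y)|\sum_i|W(x)b_i| .
\]
Average in $y$, and note that $\wk{\chi_A\sum_i|Wb_i|}\le n^2$.
\end{proof}

For a fixed grid $\D$, let $\Omega$ be the union of the cubes $Q\in\D$ with $\av{|f|}_Q>1$. Then $|\Omega|\le\|f\|_1$. The next lemma replaces $f$ by characteristic functions.

\begin{lemma}\label{lem:sets}
Let $W\in A_1^*$. There are sets $Y_s$, $0<s<1$, with $\int_0^1|Y_s|\,ds\le\|f\|_1$, such that
\[
\int_Qa|f|\,dy\lesssim\As\int_0^1\int_{Y_s\cap Q}a\,dy\,ds
\]
whenever $Q\in\D$, $Q\not\subset\Omega$, and $a(y)$ is $\omega_y(A)$ or $\int_Ak(x,y)\,dx$ for some set $A$.
\end{lemma}

\begin{proof}
Let $g=|f|\chi_{\Omega^c}+\chi_\Omega$ and $Y_s=\{g>s\}$. Then $g\le1$ a.e.\ and $\|g\|_1\le\|f\|_1$. Let $P$ be a maximal dyadic cube with $\av{|f|}_P>1$. For a.e.\ $y\in P$ we have $k(z,y)\le2\As$ for at least half of the points $z\in P$. Since $a(y)\le a(z)k(z,y)$, it follows that $a(y)\le4\As\av a_P$. Hence $\int_Pa|f|\le2^{d+2}\As\int_Pag$. Every such $P$ that meets $Q$ is contained in $Q$, so $\int_Qa|f|\lesssim\As\int_Qag$. This is the claim.
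\end{proof}

Our upper bounds end with an absorption argument, as in \cite{CR} and \cite[Section 4]{CIMPR}. Let $v=\sum_Q\chi_{X_Q}F_Q$, for finitely many fixed cubes $Q\in\D$ and fixed sets $X_Q\subset Q$. Suppose that for all $f$ and $\lambda$,
\begin{equation}\label{eq:abs}
\lambda|E|\le B(|E|+\|f\|_1),\qquad\text{where } E=\{v>\lambda\}\setminus\Omega .
\end{equation}
Taking $\lambda=2B$ gives $|\{v>2B\}|\le2\|f\|_1$. By homogeneity, $\wk v\le4B\|f\|_1$.

The remaining two lemmas give the necessity of our conditions.

\begin{lemma}\label{lem:one}
If $\wk{\A_Qg}\le N\|g\|_1$ for all $g\geq0$, then $\omega_y(Q)\le2N|Q|$ for a.e.\ $y\in Q$.
\end{lemma}

\begin{proof}
Up to a null set, $Q$ is a countable union of sets $Y$ of positive measure with $k\le2$ on $Y\times Y$. For $y\in Y$ we have $|Y|\,k(\cdot,y)\chi_Q\le2|Q|\A_Q\chi_Y$.
\end{proof}

\begin{lemma}\label{lem:nec}
Let $\beta_y(A)$ be either $\omega_y(A)$ or $\int_{G\cap A}k(x,y)\,dx$ for a fixed set $G$. Assume that $K\ge1$ and $\beta_y(Q)\le K|Q|$ for all $Q\in\D$ and a.e.\ $y\in Q$. Let $\F\subset\D$ be finite, and suppose that one of the following holds:
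\begin{enumerate}
\item $\lambda_Q=1$, $X_Q=Q^\circ$, and $\A g=\max_{Q\in\F}\A_Qg$;
\item $\lambda_Q\ge0$, $X_Q=Q$, and $\A g=\sum_{Q\in\F}\lambda_Q\A_Qg$.
\end{enumerate}
If $\wk{\A\chi_E}\le N|E|$ for all $E$, then for all $E$,
\[
\Sigma(E):=\sum_{Q\in\F}\frac{\lambda_Q}{|Q|}\int_{E\cap Q}\beta_y(E\cap X_Q)\,dy\lesssim KN|E| .
\]
\end{lemma}

\begin{proof}
Let $B=\sup\Sigma(E)/|E|$, taken over $0<|E|<\infty$. It is finite because $\F$ is. Fix $E$ and let $U=\{\A\chi_E>4N\}$. Let $\{P\}$ be the maximal dyadic cubes with $|P\cap U|>|P|/2$, and let $O$ be their union. Then $U\subset O$ a.e.\ and $|O|\le2|U|\le|E|/2$. The cubes $Q$ contained in some $P$ contribute at most $\Sigma(E\cap O)\le B|E|/2$ to $\Sigma(E)$.

By maximality, the parent $\hat P$ of $P$ contains a point $x_P\notin U$ with $\beta_{x_P}(\hat P)\le K|\hat P|$. Since $k(x,y)\le k(x,x_P)k(x_P,y)$, each remaining cube $Q$ satisfies
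\[
\beta_y(E\cap X_Q)\le\int_{(E\cap X_Q)\setminus O}k(x,y)\,dx+2^dK\sum_{P\subsetneq Q,\ P\cap X_Q\ne\emptyset}|P|\,k(x_P,y).
\]
Here $x_P\in Q$. In case (1), a given $P$ occurs only for the smallest $Q\in\F$ that strictly contains it. So in both cases the remaining cubes contribute at most
\[
\int_{E\setminus O}\A\chi_E\,dx+2^dK\sum_P|P|\,\A\chi_E(x_P)\lesssim KN|E| .
\]
Thus $B\le B/2+CKN$.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

The scalar dyadic maximal function at $x$ is comparable to the average over the smallest principal cube containing $x$. For $M_W$ this is false, because a large cube may be the only one that sees a particular direction. We show that it is enough to remember a bounded number of cubes. The following selection lemma adapts Chan's construction of core-sets for data streams \cite{Ch}.

\begin{lemma}\label{lem:online}
There are constants $m_n,C_n\ge1$ and a rule for reading a sequence $v_1,v_2,\dots$ in an $n$-dimensional complex space with the following properties. After reading each vector, the rule permanently discards some of the vectors read so far, without looking ahead, so that at most $m_n$ are kept. For every $t$ and every seminorm $p$,
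\[
\max_{s\le t}p(v_s)\le C_n\max\{p(v):v\text{ is kept at time }t\}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ is trivial, and zero vectors can be ignored. Divide the sequence into epochs. The first begins with $u_1=v_1$, and epoch $j+1$ begins with the first vector $u_{j+1}$ such that $|u_{j+1}|>2|u_j|$.

During epoch $j$, apply the rule in dimension $n-1$ to the orthogonal projections of the vectors onto $u_j^\perp$. Let $B_j$ consist of $u_j$ and the vectors whose projections are kept. Each vector of the epoch differs from its projection by $cu_j$ with $|c|\le2$. Hence
\begin{equation}\label{eq:epoch}
p(v)\le C'\max_{B_j}p,\qquad C'=3C_{n-1}+2,
\end{equation}
for all $v$ read so far in epoch $j$.

Let $r$ be a large integer. We keep the sets $B_j$ of the $r$ latest epochs. When epoch $j>r$ begins, the vectors of $B_{j-r}$ are moved to an archive, which is managed as follows. Put $w_1=u_1$. Let $w_j$ be $u_j$ or $u_j+w_{j-1}/4$, chosen so that it is not orthogonal to $w_{j-1}$. By induction,
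\[
|u_j|/2\le|w_j|\le2|u_j|,\qquad p(w_j)\le2\max_{i\le j}p(u_i).
\]
The orthogonal projection $\Pi_j$ onto $H_j=w_j^\perp$ maps $H_{j-1}$ isomorphically onto $H_j$. Use these maps to identify all the $H_j$. If $v$ is archived in epoch $j$, then its images $v^{(l)}=\Pi_l\cdots\Pi_jv\in H_l$, $l\ge j$, are identified with one vector of an $(n-1)$-dimensional space. Apply the rule in dimension $n-1$ to these vectors, and discard $v$ when its image is discarded. Altogether we keep at most $(r+1)(m_{n-1}+1)$ vectors.

Fix a time in epoch $l$. Let $X$ and $Y$ be the maxima of $p$ over the vectors read and over the vectors kept. If $v$ was archived in epoch $j$, then $|v|\le2^{1-r}|u_j|$, and
\[
v-v^{(l)}=\sum_{i=j}^lc_iw_i,\qquad |c_i|\le|v|/|w_i|\le2^{2-r+j-i}.
\]
So $p(v-v^{(l)})\le2^{4-r}X$. Applying this to $v$ and to the archived vectors that are still kept gives
\[
p(v)\le C_{n-1}Y+(C_{n-1}+1)2^{4-r}X .
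\]
This bound also holds, trivially, on the $r$ latest sets $B_j$. By \eqref{eq:epoch}, $X$ is at most $C'$ times its right side. For $r$ large, depending only on $n$, we get $X\le2C'C_{n-1}Y$.
\end{proof}

\begin{lemma}\label{lem:lin}
Given $f$ and a finite family $\mathcal Q\subset\D$, there are $\frac12$-sparse families $\F_1,\dots,\F_{m_n}\subset\mathcal Q$ such that
\[
\max_{Q\in\mathcal Q}F_Q\lesssim\sum_{i=1}^{m_n}\sum_{Q\in\F_i}\chi_{Q^\circ}F_Q ,
\]
where $Q^\circ$ is taken relative to $\F_i$.
\end{lemma}

\begin{proof}
For a row vector $\xi$ let $p_Q(\xi)=\av{|\xi\phi|}_Q$. Summing over the rows of $W(x)$, it suffices to prove the inequality with $p_Q(\xi)\chi_Q$ in place of $F_Q$, for families independent of $\xi$.

Apply Lemma~\ref{lem:auer} to $p_Q$ modulo its null space. This gives at most $n$ rows $\xi_{Q,j}$ and vectors $v_{Q,j}$ such that, for all $\xi$,
\[
p_Q(\xi_{Q,j})=1,\qquad |\xi v_{Q,j}|\le2p_Q(\xi),\qquad p_Q\Big(\xi-\sum_j(\xi v_{Q,j})\xi_{Q,j}\Big)=0 .
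\]
In particular $p_Q(\xi)\approx\max_j|\xi v_{Q,j}|$.

We build a family $\Sp$, starting from the maximal cubes of $\mathcal Q$. Once $Q$ is in $\Sp$, we add the maximal $R\in\mathcal Q$ with $R\subset Q$ and $\sum_jp_R(\xi_{Q,j})>2n$. These cover at most half of $Q$, so $\Sp$ is $\frac12$-sparse. If $R\in\mathcal Q$ and $Q$ is the smallest cube of $\Sp$ containing it, then $p_R\le4n\,p_Q$. Thus we only need to bound the maximum over $\Sp$.

Given $x$, go through the cubes $Q\in\Sp$ containing $x$ from largest to smallest, and feed their vectors $v_{Q,j}$ to the rule of Lemma~\ref{lem:online}. Store the kept vectors in $m_n$ numbered cells. A newly kept vector goes to the first free cell and stays there until it is discarded. What happens during the turn of $Q$ depends only on $Q$ and its ancestors, and not on $x$. Let $\F_i$ consist of the cubes during whose turn a vector is put in cell $i$.

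At the end of the process for $x$, a vector $v$ in cell $i$ comes from the smallest $Q\in\F_i$ containing $x$. For this cube, $x\in Q^\circ$ and $|\xi v|\le2p_Q(\xi)$. Lemma~\ref{lem:online} with $p(v)=|\xi v|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
If $\{e_i\}$ is the standard basis, then $\sup_Q\A_Qg\le\sum_iM_W(ge_i)$. So the necessity of both conditions, and the lower bound for $\|M_W\|$, follow from Lemma~\ref{lem:one} and case (1) of Lemma~\ref{lem:nec}.

For the converse, pass to the $3^d$ grids and then, by monotone convergence, to finitely many cubes. By Lemma~\ref{lem:lin} it suffices to estimate $v=\sum_{Q\in\F}\chi_{Q^\circ}F_Q$ for a finite sparse family $\F$. Let $E$ be as in \eqref{eq:abs}. Lemma~\ref{lem:mink} gives
\begin{equation}\label{eq:keyM}
\lambda|E|\le\sum_{Q\in\F,\ Q\not\subset\Omega}\wk{F_Q\chi_{E\cap Q^\circ}}
\lesssim\sum_{Q\in\F,\ Q\not\subset\Omega}\frac1{|Q|}\int_Q\omega_y(E\cap Q^\circ)|f(y)|\,dy .
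\end{equation}
Now apply Lemma~\ref{lem:sets}, and then \eqref{eq:M} to the sets $E\cup Y_s$. We obtain
\[
\lambda|E|\lesssim\As K\int_0^1|E\cup Y_s|\,ds\le\As K(|E|+\|f\|_1),
\]
which is \eqref{eq:abs}.
\end{proof}

\section{Proofs of Theorems \ref{thm:sing} and \ref{thm:scalar}}\label{sec:sing}

In the scalar case there is an explicit subset on which weak and strong norms are comparable in all dyadic cubes at once. Splitting along the level sets of the weight goes back to \cite{MW,Sa}.

\begin{lemma}\label{lem:select}
Let $w$ be any scalar weight, $\D$ a dyadic grid, and $|E|<\infty$. There is $G\subset E$ with $|G|\ge|E|/2$ such that
\[
\int_{G\cap Q}w\,dx\le50\,\wk{w\chi_{E\cap Q}}\qquad\text{for all }Q\in\D .
\]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ let $E_j=E\cap\{2^j<w\le2^{j+1}\}$. For $l\ge1$, let $B_{j,l}$ be the union of the cubes $Q\in\D$ with
\[
4l^2|E_j\cap Q|<|E_{j-l}\cap Q| .
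\]
Taking the maximal cubes in finite subfamilies shows that $|E_j\cap B_{j,l}|\le|E_{j-l}|/(4l^2)$. Put $G=\bigcup_j\big(E_j\setminus\bigcup_lB_{j,l}\big)$. Then $|E\setminus G|\le\frac{\pi^2}{24}|E|\le|E|/2$.

If $G\cap E_j$ meets $Q$, then $|E_{j-l}\cap Q|\le4l^2|E_j\cap Q|$ for every $l$. Therefore
\[
\int_{E\cap Q\cap\{w\le2^{j+1}\}}w\,dx\le2^{j+1}\Big(1+\sum_{l\ge1}4l^22^{-l}\Big)|E_j\cap Q|\le50\,\wk{w\chi_{E\cap Q}} .
\]
Take the supremum over all such $j$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:sing} and~\ref{thm:scalar}]
By Theorem~\ref{thm:cb} and monotone convergence, it suffices to estimate $v=\sum_{Q\in\Sp}F_Q$ for a finite sparse family $\Sp$. Let $E$ be as in \eqref{eq:abs}. For any $G\subset E$ with $|G|\ge|E|/2$,
\begin{equation}\label{eq:keyT}
\lambda|E|\le2\int_Gv\,dx\le2\sum_{Q\in\Sp,\ Q\not\subset\Omega}\frac1{|Q|}\int_Q\Big(\int_{G\cap Q}k(x,y)\,dx\Big)|f(y)|\,dy .
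\end{equation}
Sparseness gives $\sum_{Q\in\Sp}b_Q|Q|\lesssim\int\sup_Qb_Q\chi_Q$ for any numbers $b_Q\ge0$.

For Theorem~\ref{thm:sing}, choose $G$ by (a). Apply Lemma~\ref{lem:sets}, then sparseness, and then (b) to the sets $E\cup Y_s$. This yields \eqref{eq:abs} with $B\approx\As K_2$.

For Theorem~\ref{thm:scalar}, choose $G$ by Lemma~\ref{lem:select}. Since $k(x,y)=w(x)/w(y)$, \eqref{eq:keyT} gives
\begin{equation}\label{eq:keyS}
\lambda|E|\lesssim\sum_{Q\in\Sp,\ Q\not\subset\Omega}\frac1{|Q|}\int_Q\omega_y(E\cap Q)|f(y)|\,dy .
\end{equation}
The numerator in \eqref{eq:FW} equals $\int_{E\cap Q}\omega_y(E\cap Q)\,dy$. So the same three steps, with \eqref{eq:FW} in place of (b), yield \eqref{eq:abs} with $B\approx[w]_{A_1^*}K$.
\end{proof}

For the converse we need model operators. Call $(\lambda_Q)_{Q\in\F}$ a \emph{Carleson sequence} if $\F$ is a finite subset of a grid and $\lambda_Q=|Z_Q|/|Q|$ for pairwise disjoint sets $Z_Q\subset Q$. For any numbers $b_Q\ge0$ there is such a sequence with
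\begin{equation}\label{eq:linear}
\int\max_{Q\in\F}b_Q\chi_Q\,dz=\sum_{Q\in\F}\lambda_Qb_Q|Q| .
\end{equation}
Let $\chi_{3Q}\le\zeta_Q\le\chi_{5Q}$ be translates and dilates of a fixed smooth function, and put
\[
S_\lambda g=\sum_{Q\in\F}\frac{\lambda_Q}{|Q|}\Big(\int g\zeta_Q\,dy\Big)\zeta_Q .
\]
These are positive CZOs with uniform constants. Indeed, the kernel at $(x,y)$ involves boundedly many cubes of each side length, all with $\ell(Q)\gtrsim|x-y|$; this gives the size and gradient estimates. Boundedness on $L^2$ follows from $|\int (S_\lambda g)h|\lesssim\sum_Q\int_{Z_Q}Mg\,Mh$.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:scalar}]
The norms $\|(S_\lambda)_w\|$ are bounded by some $N$. Otherwise, choose operators $S_j$ of this form with $\|(S_j)_w\|\ge4^j$. By positivity, the CZO $\sum_j2^{-j}S_j$ would then violate \eqref{eq:MW}.

It follows that $\wk{\sum_Q\lambda_Q\A_Qg}\le N\|g\|_1$ for all Carleson sequences. Lemma~\ref{lem:one} and the $3^d$ grids give $w\in A_1^*$. Case (2) of Lemma~\ref{lem:nec}, with $\beta_y=\omega_y$, and \eqref{eq:linear} give \eqref{eq:FW} with the supremum restricted to $\F$, uniformly in $\F$. Monotone convergence and the $3^d$ grids remove this restriction.
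\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:sing}]
Consider finite sums
\[
L(x,y)=\sum_Q|Q|^{-1}\chi_Q(x)\theta_Q(y),\qquad 0\le\theta_Q\le\chi_Q,
\]
of two types. In the first, the cubes are arbitrary and $\sum_Q\theta_Q\le1$. In the second, $\theta_Q=\lambda_Q\chi_Q$ for a Carleson sequence. If a cube $Q$ meets $R$ and is not contained in $3R$, then $R\subset3Q$. So if the kernel of $T$ is bounded in modulus by $L$, then
\[
|Tg|+M_Tg\le2\sum_Q\av{\theta_Q|g|}_Q\chi_{3Q}.
\]
For the first type the right side has $L^1$ norm $\lesssim\|g\|_1$. For the second it is at most $2S_\lambda|g|$. In both cases $c_T\lesssim1$.

We claim that there is $N\ge1$ such that, for all these $L$ and all $g\ge0$,
\begin{equation}\label{eq:unif}
\Big\|\int L(\cdot,y)k(\cdot,y)g(y)\,dy\Big\|_{1,\infty}\le N\|g\|_1 .
\end{equation}
If not, there are an entry $\kappa(x,y)$ of $W(x)W^{-1}(y)$ and kernels $L_j$ such that the operator with kernel $L_j|\kappa|$ has norm at least $8^j$. By \eqref{eq:tri}, the kernel $\overline{\operatorname{sgn}\kappa}\,\sum_j4^{-j}L_j$ defines an operator $T\in\LL$. The corresponding entry of $T_W$ has kernel $\sum_j4^{-j}L_j|\kappa|$ and is unbounded, a contradiction.

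By \eqref{eq:unif} and Lemma~\ref{lem:one}, $W\in A_1^*$. Condition (b) follows for every $K_1$ exactly as \eqref{eq:FW} did, now with $\beta_y(A)=\int_{G\cap A}k(x,y)\,dx$.

To prove (a) we use the separation argument of factorization theory, cf.\ \cite{Ni}. Let $0<|E|<\infty$. Let $\mathcal C$ be the convex set of finite sums $u=\sum_Q\A_Qg_Q$, where $g_Q\ge0$ is supported in $Q$ and $\sum_Q\|g_Q\|_1\le|E|$. Taking $g=\sum_Qg_Q$ and $\theta_Q=g_Q/g$ in \eqref{eq:unif} gives $\wk u\le N|E|$. Let
\[
H=\Big\{h:\ 0\le h\le\chi_E,\ \int h\ge\tfrac34|E|\Big\},
\]
a convex, weakly compact subset of $L^2$.

We claim that some $h\in H$ satisfies $\int hu\le4N|E|$ for all $u\in\mathcal C$. Otherwise the weakly open sets $\{h:\int h\min(u,t)>4N|E|\}$, with $u\in\mathcal C$ and $t>0$, cover $H$. Take a finite subcover, given by truncations $u_1',\dots,u_l'$. Separate the compact convex set $\{(\int hu_i')_i:h\in H\}$ from $(-\infty,4N|E|]^l$. This gives a convex combination $u'$ of the $u_i'$ with $\int hu'>4N|E|$ for all $h\in H$. But $u'\le u$ for some $u\in\mathcal C$, and $h=\chi_{E\cap\{u\le4N\}}$ belongs to $H$. This is a contradiction.

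For the function $h$ just found, $G=\{h\ge1/2\}$ has measure at least $|E|/2$. Moreover $\int_G\A_Qg\le8N\|g\|_1$ for all $Q$ and $g\ge0$. By duality, $G$ is $8N$-admissible.
\end{proof}

\section{Proof of Theorem \ref{thm:chain}}\label{sec:chain}

Chains enter through the following embedding lemma.

\begin{lemma}\label{lem:chain}
Let $\Sp$ be a finite $\eta$-sparse family, and let $h\ge0$ satisfy $\av h_Q\le1$ for $Q\in\Sp$. Let $a_Q\ge0$ be measurable functions. Suppose that for a.e.\ $y$ and all cubes $Q_0\subsetneq Q_1\subsetneq\cdots$ of $\Sp$ containing $y$,
\[
\sum_{j:\ \av h_{Q_j}\le8^{-j}}a_{Q_j}(y)\le K .
\]
Then $\sum_{Q\in\Sp}\int_Qa_Qh\,dy\le C_\eta K\|h\|_1$.
\end{lemma}

\begin{proof}
Let $L=\lceil64/\eta\rceil$. The cubes of $\Sp$ inside $Q$ have total measure at most $|Q|/\eta$, so the $L$-th generation of $\Sp$ below $Q$ has measure at most $|Q|/64$. For $y\in Q$, let $D_Q(y)$ be the number of smaller cubes of $\Sp$ that contain $y$. Put $j_Q(y)=\lfloor D_Q(y)/L\rfloor$.

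Fix $y$ and group the cubes containing it by the residue of $D_Q(y)$ modulo $L$. By hypothesis, the sum of $a_Q(y)$ over those with $\av h_Q\le8^{-j_Q(y)}$ is at most $LK$. These terms contribute at most $LK\|h\|_1$.

Now fix $Q$ with $\av h_Q>0$, and let $j\ge1$ be least with $8^{-j}<\av h_Q$. The points of $Q$ not yet counted fill the $Lj$-th generation below $Q$. This set has measure at most $64^{-j}|Q|\le\av h_Q^2|Q|$, and the average of $h$ on it is at most $1$. Also $a_Q\le K$, by the hypothesis with $Q_0=Q$. So the remaining terms are bounded by
\[
K\sum_{Q\in\Sp}\av h_Q^2|Q|\le\frac K\eta\int\min(M^\D h,1)^2\,dy\le\frac{2K}\eta\|h\|_1 ,
\]
where $M^\D$ is the dyadic maximal operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Given a set $E$, we apply the lemma to cubes $Q\not\subset\Omega$, with
\[
h=\tfrac12\big(|f|+(M\chi_E)^2\big).
\]
Then $\av h_Q\le1$ and $\|h\|_1\lesssim\|f\|_1+|E|$. If $\av h_Q\le8^{-j}$ and $R$ is $Q$ or $3Q$, then
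\begin{equation}\label{eq:dens}
\frac{|E\cap R|}{|R|}\le\inf_QM\chi_E\le\min\big(1,(2\cdot8^{-j})^{1/2}\big)\le2^{-j}.
\end{equation}

(1) Let $a_Q(y)=\omega_y(E\cap Q)/|Q|$. By \eqref{eq:dens}, the hypothesis of the lemma holds with $K=\ch W$. So the right sides of \eqref{eq:keyM} and \eqref{eq:keyS} are $\lesssim\ch W(|E|+\|f\|_1)$. This is \eqref{eq:abs}.

(2) By Theorem~\ref{thm:cb} and Lemma~\ref{lem:lin}, it suffices to estimate $v=\sum_{Q\in\Sp}F_Q$ for a finite sparse family $\Sp$. For a.e.\ $x$, the map $e\mapsto M\nu_e(x)$ is a norm. It is the supremum of the seminorms $\nu_e(R)/|R|$ over cubes $R\ni x$. Using a $\frac14$-net of its unit sphere, we see that it is at most $4$ times the maximum of $C_n$ of them. Consequently,
\[
v(x)\lesssim\sup_{R\ni x}\frac1{|R|}\sum_{Q\in\Sp}\frac{\chi_Q(x)}{|Q|}\int_Q\nu_{\phi(y)}(R)\,dy .
\]
If $\ell(Q)\le\ell(R)$, then $Q\subset3R$, and so $\nu_{\phi(y)}(R)\le K|3R||f(y)|$ for a.e.\ $y\in Q$. Otherwise $R\subset3Q$. Hence, outside $\Omega$,
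\[
v\lesssim K\sum_{Q\in\Sp}\av{|f|}_Q\chi_Q+M\sigma,\qquad
\sigma(A)=\sum_{Q\in\Sp,\ Q\not\subset\Omega}\frac1{|Q|}\int_Q\nu_{\phi(y)}(A\cap3Q)\,dy .
\]
The first sum is an unweighted sparse operator, which is of weak type $(1,1)$.

The measure $\sigma$ is finite. Choose disjoint cubes $R$ with $\sigma(R)>\lambda|R|$ whose fivefold dilates cover $\{M\sigma>\lambda\}$, and let $E$ be their union. Put
\[
a_Q(y)=\frac{\nu_{\phi(y)}(E\cap3Q)}{|3Q|\,|f(y)|},
\]
with $a_Q=0$ where $f=0$. By \eqref{eq:dens} the lemma applies, and it gives
\[
\lambda|E|\le\sigma(E)\lesssim K(|E|+\|f\|_1).
\]
Taking $\lambda$ to be a large multiple of $K$ yields $|E|\le\|f\|_1$. Thus $|\{v>CK\}|\lesssim\|f\|_1$, and homogeneity finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

For each $m$ we construct a weight with bounded chain constant for which a CZO has norm $\gtrsim m$. We then glue these weights together. In this section all implicit constants are absolute.

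An \emph{$m$-scheme} is a finite rooted tree whose vertices $v$ have positive integer heights $h(v)$. Each vertex $v$ that is not a leaf has children $v_1,\dots,v_m$. Writing $h_0=h(v)$ and $h_i=h(v_i)$, we require $h_i\le h_{i-1}/4$ for $1\le i\le m$. A random path starts at the root and steps from $v$ to $v_i$ with probability $\pi_i=\pi_i(v)$, where
\[
\sum_i\pi_i=1,\qquad \pi_i=16^{-2h_i}\pi_{i-1}\quad(2\le i\le m).
\]
We call this a step of type $i$. Note that $\sum_{l\ge i}\pi_l\le2\pi_i$. The double induction in the next proof is in the spirit of Hart and Sharir \cite{HS}.

\begin{lemma}\label{lem:scheme}
For all integers $m,H\ge1$ and $N\ge0$, and all $\delta>0$, there is an $m$-scheme with all heights at least $H$ whose path makes at least $N$ steps of type $m$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
For $m=1$ take a path with heights $4^NH,\dots,4H,H$. For $N=0$ take a single vertex. Otherwise, let $Z$ be an $m$-scheme for $(H,N-1,\delta/3)$, with root of height $\tau$. Put $\varepsilon=16^{-2\tau}$ and choose $N'$ with $(1+\varepsilon)^{-N'}\le\delta/3$. Let $Z'$ be an $(m-1)$-scheme for $(4\tau,N',\delta/3)$. Attach a copy of $Z$, as the $m$-th child, to each non-leaf vertex of $Z'$.

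Consider a complete path in $Z'$ with $t$ steps of type $m-1$. Its new probability $P$ is at most its old one. Since $\pi_{m-1}+\pi_m=(1+\varepsilon)\pi_{m-1}$, the numbers $(1+\varepsilon)^tP$ sum to $1$ over all such paths. Hence the probability of never leaving $Z'$ is at most $\delta/3+(1+\varepsilon)^{-N'}\le2\delta/3$. A path leaves $Z'$ by a step of type $m$. It then makes $N-1$ more such steps with probability at least $1-\delta/3$.
\end{proof}

Fix an $m$-scheme, with heights at least $2$, in which a step of type $m$ occurs with probability at least $1/2$. Let $\mu(v)$ be the probability of visiting $v$.

\subsection*{The intervals}
We build a finite tree of intervals. Each interval has at most two children, with lengths between $\frac1{32}$ and $\frac1{16}$ of its own. They are centered at the points $\frac12$ and $\frac34$ of the way along it. We write $R^{(l)}$ for the $l$-th ancestor of $R$.

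To each vertex $v$ will correspond an interval $I_v$ of length $16^{h(v)}\mu(v)$. Suppose that $I_v$ is given and $v$ is not a leaf. Put
\[
s_1=h_0-2h_1,\qquad s_{i+1}=s_i+2h_i .
\]
The \emph{stem} of $v$ is a sequence of successive children $I_v=R_0\supset R_1\supset\dots\supset R_{s_m-1}$, with $|R_s|=\pi_116^{-s}|I_v|$ for $s\ge1$. For each $i$, give $R_{s_i-1}$ a further child $J_i$ of length $\pi_116^{-s_i}|I_v|$. The relations between the $\pi_i$ give
\begin{equation}\label{eq:J}
|J_i|=16^{2h_i}\mu(v_i),\qquad\text{and}\qquad|J_i|=\mu(v_{i-1})\ \text{ for }i\ge2 .
\end{equation}
Starting from $J_i$, take single children, each $16$ times shorter than its parent. After $h_i$ steps we reach $I_{v_i}$. If $v_i$ is a leaf, continue for $h_i$ more steps, to a terminal interval of length $\mu(v_i)$. The intervals from $J_i$ on, excluding $I_{v_i}$ when it begins a new stem, form a \emph{branch}.

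Let $E$ be the union of the terminal intervals. Then $|E\cap I_v|=\mu(v)$, so Lebesgue measure on $E$ is the law of the random path.

\subsection*{The norms}
Let $\theta_R=1$ at the root. It is unchanged on passing from a stem interval to a child, and is divided by $4$ on passing from a branch interval to its child. Write $\theta_v=\theta_{I_v}$, and put
\[
p_R=\theta_R/|R|,\qquad q_R=|E\cap R|/|R| .
\]
Since the $h_i$ are distinct and at least $2$,
\begin{equation}\label{eq:p}
p_R\ge4p_{R^{(1)}},\qquad \sum_i\theta_{v_i}=\theta_v\sum_i4^{-h_i}\le\theta_v/12 .
\end{equation}
Let $c_R=0$ at the root. It increases by $p_{J_i}/q_{J_i}=\theta_v/\mu(v_i)$ on passing to $J_i$, and is otherwise unchanged. For $e=(e_1,e_2)$ define the norms
\[
\sigma_R(e)=p_R|e_2|+q_R|e_1-c_Re_2|,\qquad \rho_R=\max_{l\ge0}2^l\sigma_{R^{(l)}} .
\]
Thus $\rho_R\ge2\rho_{R^{(1)}}$. Let $\rho_x=\rho_R$, where $R$ is the smallest interval of the tree containing $x$.

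\begin{lemma}\label{lem:norms}
For every interval $Q$ of the tree and every $e$,
\[
\rho_Q(c_Q,1)\le3p_Q,\qquad \wk{\rho_{(\cdot)}(e)\chi_Q}\lesssim|Q|\rho_Q(e).
\]
\end{lemma}

\begin{proof}
Let $\tilde q_R=2^{-t}q_R$, where $t$ is the depth of $R$. This quantity increases on passing from a branch interval to its child. Since $q_{J_i}=16^{-2h_i}$ and $h_{i+1}\le h_i/4$, we have $\tilde q_{J_i}\le\tilde q_{J_{i+1}}$. If $i$ is least with $s<s_i$, then $|E\cap R_s|\le2\mu(v_i)$, and so
\[
\tilde q_{R_s}\le2\cdot8^{s-s_i}\tilde q_{J_i}\le\tilde q_{J_i}.
\]
Together these facts show that $q_{J^{(l)}}\le2^{-l}q_J$ whenever $J$ is the first interval of a branch. Hence, for $R=Q^{(l)}$,
\[
q_R(c_Q-c_R)\le\sum_{t<l}2^{t-l}p_{Q^{(t)}}\le2^{1-l}p_Q .
\]
As $p_R\le4^{-l}p_Q$, the first inequality follows.

For the second, we begin by showing that
\begin{equation}\label{eq:sigma}
\Big\|\max_{R\subset Q}\sigma_R(e)\chi_R\Big\|_{1,\infty}\lesssim|Q|\sigma_Q(e).
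\end{equation}
For $R\subset Q$ we have
\[
\sigma_R(e)\le q_R|e_1-c_Qe_2|+a_R|e_2|,\qquad a_R=p_R+q_R(c_R-c_Q).
\]
The maximal inequality gives $\wk{\max_{R\subset Q}q_R\chi_R}\le|Q|q_Q$. So it remains to prove $\wk{\max_{R\subset Q}a_R\chi_R}\lesssim\theta_Q$.

For each non-leaf vertex $v$ let
\[
u_v=\max_s\frac{\theta_v}{|R_s|}\chi_{R_s}+\sum_{i=1}^m\frac{\theta_v}{\mu(v_i)}\max_{R\subset J_i}q_R\chi_R .
\]
The first term has weak norm at most $\theta_v$, because the $R_s$ are nested. Consider the set where the second term exceeds $\lambda$. Since $q_R\le1$, it meets $J_i$ only if $\mu(v_i)<\theta_v/\lambda$. Let $i_0$ be the first such index. The part in $J_{i_0}$ has measure at most $\theta_v/\lambda$, by the maximal inequality. By \eqref{eq:J},
\[
\sum_{i>i_0}|J_i|\le2\mu(v_{i_0})<2\theta_v/\lambda .
\]
Thus $\wk{u_v}\lesssim\theta_v$, independently of $m$.

If $R$ and $Q$ lie in the same branch, then $a_R\le\theta_Q/|R|$, and these intervals $R$ are nested. For every other $R\subset Q$ we have $a_R\chi_R\le2\sum_vu_v$, where the sum is over the non-leaf $v$ such that $I_v\subset Q$ or $Q$ is in the stem of $v$. Here we use that $p_R\le q_R\theta_v/\mu(v_i)$ on the $i$-th branch of $v$. These vertices, if there are any, form a subtree whose top vertex has $\theta_v\le\theta_Q$. In its $g$-th generation the $u_v$ have disjoint supports, and $\sum\theta_v\le12^{-g}\theta_Q$ by \eqref{eq:p}. Now \eqref{eq:tri} proves \eqref{eq:sigma}.

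Finally, let $\sigma'_R=\sigma_R$ for $R\subsetneq Q$, and $\sigma'_Q=\rho_Q$. Suppose $x\in Q$ and $\rho_x(e)>\lambda$. Then for some $l\ge0$, the point $x$ lies in an $l$-th generation descendant of a maximal $R\subset Q$ with $\sigma_R'(e)>2^{-l}\lambda$. These descendants have total length at most $8^{-l}|R|$. By \eqref{eq:sigma}, the set of such $x$ has measure $\lesssim\sum_l8^{-l}2^l|Q|\rho_Q(e)/\lambda$.
\end{proof}

Since $\rho_x\ge\rho_R$ on $R$, the second inequality also gives $\rho_R\lesssim\rho_{R^{(1)}}$.

\subsection*{The operator}
Fix smooth nonnegative functions $\psi$ and $\zeta$, supported in $(0,\frac14)$ and $(0,1)$ respectively, with $\int\psi^2=1$ and $\zeta=1$ on $[\frac14,\frac78]$. Let $\psi_v,\zeta_v$ be their affine copies on $I_v$. Summing over the non-leaf vertices, define
\[
T_mg=\sum_v\frac1{|I_v|}\Big(\int g\psi_v\,dy\Big)\zeta_v .
\]
The $I_v$ contain disjoint subsets of comparable length, and those containing a given point have geometrically decreasing lengths. As for $S_\lambda$, it follows that $T_m$ is a CZO with absolute constants.

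Put $\gamma_v=\pi_m(v)$ if the sum of $\pi_m$ over the strict ancestors of $v$ is less than $1$, and $\gamma_v=0$ otherwise. Let $i(v)$ be the type of the step taken at $v$. Summing along the random path, define
\[
\Gamma=\sum_v\gamma_v,\qquad X=\sum_v\frac{\gamma_v}{\pi_{i(v)}(v)} .
\]
Then $\Gamma\le2$. If a step of type $m$ occurs, then either it occurs at a vertex with $\gamma_v>0$, or $\Gamma\ge1$. Each of these events has probability at most $\mathbb E\Gamma$. Hence $\mathbb E\Gamma\ge\frac14$, and so $\mathbb P(\Gamma\ge\frac18)\ge\frac1{16}$.

The variable $X-m\Gamma$ is a sum of martingale differences, with conditional variances at most $\sum_i\gamma_v^2/\pi_i\le m\gamma_v$. So $\mathbb E(X-m\Gamma)^2\le2m$. For large $m$, Chebyshev's inequality gives $\mathbb P(X\ge m/16)\ge\frac1{32}$.

Let
\[
\phi=\sum_v\alpha_v\,(c_{I_v},1)\,\psi_v,\qquad \alpha_v=\gamma_v\mu(v)/\theta_v .
\]
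The $\psi_v$ have disjoint supports, and $\rho_y=\rho_{I_v}$ on the support of $\psi_v$. By Lemma~\ref{lem:norms},
\begin{equation}\label{eq:in}
\int\rho_y(\phi(y))\,dy\lesssim\sum_v\alpha_v|I_v|\,\rho_{I_v}(c_{I_v},1)\le3\,\mathbb E\Gamma\le6 .
\end{equation}
If $x$ lies in a terminal interval $R$, then $T_m\phi(x)=\sum_{I_v\ni x}\alpha_v(c_{I_v},1)$ and $q_R=1$. Therefore
\[
\rho_x(T_m\phi(x))\ge\sum_{I_v\ni x}\alpha_v(c_R-c_{I_v})\ge\sum_{I_v\ni x}\frac{\alpha_v\theta_v}{\mu(v_{i(v)})}=X .
\]
For large $m$ we conclude that
\begin{equation}\label{eq:out}
|\{x\in E:\rho_x(T_m\phi(x))\ge m/16\}|\ge\tfrac1{32}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Move the $m$-th tree by an affine map so that its root is $[4^m,4^m+1)$. Compose all its norms with one diagonal matrix, so that the norm at the root becomes $\rho_*(e)=|e_1|+|e_2|$. Neither change affects operator norms or the weak-type bound in Lemma~\ref{lem:norms}. Put $\rho_x=\rho_*$ outside the roots. Let $W(x)$ be a reducing matrix for $\rho_x$, so that $|W(x)e|\approx\rho_x(e)$.

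The operator $T=\sum_mT_m$ is a CZO. By \eqref{eq:in} and \eqref{eq:out}, $T_W$ is not of weak type $(1,1)$. In the original coordinates of the $m$-th tree, the second inequality in \eqref{eq:in} gives $\int_G\rho_x(T_m\phi(x))\,dx\lesssim K$ for every $K$-admissible set $G$. If $G$ fills half of the set in \eqref{eq:out}, then $K\gtrsim m$. So (a) fails.

To prove $\ch W<\infty$, it suffices to show that for every $e$ and every chain at $y$,
\[
\sum_jt_j\lesssim\rho_y(e),\qquad\text{where } t_j=\wk{\rho_{(\cdot)}(e)\chi_{E_j}}/|Q_j| .
\]
If $|Q_j|\ge\frac1{300}$, then $Q_j$ meets $\lesssim\log(2+|Q_j|)$ roots. By Lemma~\ref{lem:norms},
\[
t_j\lesssim\Big(2^{-j}+\frac{\log(2+|Q_j|)}{|Q_j|}\Big)\rho_*(e).
\]
These terms have sum $\lesssim\rho_*(e)\le\rho_y(e)$.

Now let $|Q_j|<\frac1{300}$. If $y$ is in no root, then $\rho_x=\rho_y$ on $Q_j$, and $t_j\le2^{-j}\rho_y(e)$. Otherwise let $R$ be the smallest interval of the trees containing $y$, and let $l$ be least with $|Q_j|<|R^{(l)}|/300$.

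If $l=0$, then $Q_j$ meets no interval of the trees except $R$, its ancestors and its children. So $\rho_x\lesssim\rho_y$ on $Q_j$, and $t_j\lesssim2^{-j}\rho_y(e)$.

If $l\ge1$, then $Q_j\subset R^{(l)}$ and $|Q_j|\approx|R^{(l)}|$. Lemma~\ref{lem:norms} gives
\[
t_j\lesssim\rho_{R^{(l)}}(e)\le2^{-l}\rho_y(e).
\]
Each $l\ge1$ occurs for a bounded number of indices $j$, so summing completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BYY} F. Bu, D. Yang and W. Yuan, \emph{Sharp weak-type inequalities for scalar and matrix weights}, arXiv:2611.22671.

\bibitem{CR} M. Caldarelli and I. P. Rivera-R\'ios, \emph{A sparse approach to mixed weak type inequalities}, Math. Z. \textbf{296} (2020), 787--812.

\bibitem{CL} X. Cen and P. Lu, \emph{Sharp matrix-weighted estimates for the Christ--Goldberg maximal operator}, arXiv:2611.39524.

\bibitem{Ch} T. M. Chan, \emph{Faster core-set constructions and data-stream algorithms in fixed dimensions}, Comput. Geom. \textbf{35} (2006), 20--35.

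\bibitem{CIMPR} D. Cruz-Uribe, J. Isralowitz, K. Moen, S. Pott and I. P. Rivera-R\'ios, \emph{Weak endpoint bounds for matrix weights}, Rev. Mat. Iberoam. \textbf{37} (2021), 1513--1538.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Weighted weak-type inequalities and a conjecture of Sawyer}, Int. Math. Res. Not. 2005, no.~30, 1849--1871.

\bibitem{CS} D. Cruz-Uribe and B. Sweeting, \emph{Weighted weak-type inequalities for maximal operators and singular integrals}, arXiv:2311.00828.

\bibitem{FR} M. Frazier and S. Roudenko, \emph{Matrix-weighted Besov spaces and conditions of $A_p$ type for $0<p\le1$}, Indiana Univ. Math. J. \textbf{53} (2004), 1225--1254.

\bibitem{HS} S. Hart and M. Sharir, \emph{Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes}, Combinatorica \textbf{6} (1986), 151--177.

\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. \textbf{263} (2012), 3883--3899.

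\bibitem{Le} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016), 341--349.

\bibitem{LLOR1} A. K. Lerner, K. Li, S. Ombrosi and I. P. Rivera-R\'ios, \emph{On the sharpness of some quantitative Muckenhoupt--Wheeden inequalities}, C. R. Math. \textbf{362} (2024); arXiv:2310.06718.

\bibitem{LLOR2} A. K. Lerner, K. Li, S. Ombrosi and I. P. Rivera-R\'ios, \emph{On some improved weighted weak type inequalities}, arXiv:2402.00506.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Some weighted weak-type inequalities for the Hardy--Littlewood maximal function and the Hilbert transform}, Indiana Univ. Math. J. \textbf{26} (1977), 801--816.

\bibitem{NPTV} F. Nazarov, S. Petermichl, S. Treil and A. Volberg, \emph{Convex body domination and weighted estimates with matrix weights}, Adv. Math. \textbf{318} (2017), 279--306.

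\bibitem{Ni} E. M. Nikishin, \emph{Resonance theorems and superlinear operators}, Russian Math. Surveys \textbf{25} (1970), no.~6, 125--187.

\bibitem{Sa} E. Sawyer, \emph{A weighted weak type inequality for the maximal function}, Proc. Amer. Math. Soc. \textbf{93} (1985), 610--614.

\bibitem{Sw} B. Sweeting, \emph{On those weights satisfying a weak-type inequality for the maximal operator and fractional maximal operator}, arXiv:2410.04031.

\bibitem{WZ} D. Wang and Q. Zhang, \emph{Properties and applications of Lorentz--Muckenhoupt classes}, arXiv:2608.17918.

\end{thebibliography}

\end{document}
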